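\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\M{\mathbb M}\def\E{\mathbb E}\def\P{\mathbb P}
\def\EE{\mathscr E}\def\D{\mathscr D}\def\C{\mathscr C}\def\W{\mathscr W}
\def\LL{\Lambda}\def\De{D^E}\def\G{\mathcal G}\def\ee{\mathbf e}
\def\d{\,\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\var{\mathrm{var}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{\bf Markov Uniqueness and Discrete Approximation of the
Stochastic Ricci Flow on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
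\maketitle

\begin{abstract}
Let $\LL$ be the Liouville measure with parameter $\gamma\in(0,2)$ on the space
of area measures of a closed surface. The stochastic Ricci flow of Dub\'edat and
Shen is the diffusion defined by $\LL$ and the extrinsic derivative. We prove
that it is the limit of finite element Ricci flows with branching noise, see
Theorem \ref{TC}, and that its generator is Markov unique on cylindrical
functions, see Theorem \ref{TU}. Both results hold for every $\gamma\in(0,2)$
and every positive genus. As applications, the semigroup maps bounded functions
to Lipschitz functions for the total variation distance, and in genus at least
two its spectral gap equals the cosmological constant, see Corollary \ref{CE}.
\end{abstract}

\tableofcontents

\section{Introduction}

To use a measure-valued diffusion as a model, one needs to know that it is
determined by its equation and that it is the limit of natural discrete
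dynamics. Closing a bilinear form on cylindrical functions produces a process,
but answers neither question. We study both for the stochastic Ricci flow
\begin{equation}\label{SRF}
\mathrm d\mu_t=\Big\{\frac1{2\pi\gamma^2}\Delta\varphi_t+sv-\lambda\mu_t\Big\}\d t
+\sqrt{2\mu_t}\d W_t,\qquad \mu_t=\;:\!\e^{\varphi_t}\!\!:m,
\end{equation}
on a closed surface $\Sigma$. Here $\mu_t$ is the area measure of a random
conformal metric, $v$ and $m$ are background measures, $s$ is determined by the
topology, $\lambda\ge0$ is the cosmological constant, and $W$ is a cylindrical
Wiener process. This is the Langevin equation of Liouville conformal field
theory \cite{DKRV,GRV} for the intrinsic $L^2$ metric. It is quasilinear and
scale critical, $\varphi_t$ is only a distribution, and $\mu_t$ is singular.

Dub\'edat and Shen \cite{DS} introduced \eqref{SRF} and constructed a weak
solution for $\gamma\in(0,2)$ by means of a Dirichlet form. Uniqueness,
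convergence of approximation schemes and regularity in the initial value were
left open, and we know of no later result on these questions for any $\gamma>0$.
The well-posedness theorems of \cite{Ga,HKK,ORTW} concern a different Langevin
equation, which is semilinear with additive noise. For branching noise, the
recent uniqueness theorem of \cite{LXY} treats function-valued solutions on the
line with a linear drift.

We use an idea from the work of Ren, Wang and Wittmann \cite{RWW} on
absolutely continuous measures, where the square
map turns the extrinsic derivative into a flat gradient. The idea is that the total
variation distance is a supremum of cylindrical functions with uniformly bounded
extrinsic derivatives, so that functions built from it belong to the Dirichlet
space. In \cite{RWW} this fact yields quasi-regularity. Here it yields
uniqueness, because the discrete flows contract the total variation distance.
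The main difficulty is to pass Lipschitz bounds to the limit, since the discrete
measures converge only weakly. We overcome it by showing that they are, up to a
small error, local Lipschitz functions of the limiting measure.

\

Let $\M$ be the space of finite Borel measures on $\Sigma$ with the weak
topology. We write $\mu(f)=\int f\d\mu$ and
$\|\mu-\nu\|_\var=|\mu-\nu|(\Sigma)$. Let $\C$ be the algebra of cylindrical
functions
$$F(\mu)=\phi(\mu(f_0),\dots,\mu(f_k)),\qquad f_0=1,\ f_j\in C^\infty(\Sigma),\
\phi\in C_c^\infty((0,\infty)\times\R^k).$$
Their extrinsic derivative is
$$\De F(\mu)(z):=\lim_{\vv\downarrow0}\frac{F(\mu+\vv\delta_z)-F(\mu)}\vv
=\sum_j\partial_j\phi(\mu(f_0),\dots,\mu(f_k))f_j(z).$$

\

The paper is arranged in three further sections.

In Section 2, we introduce the Dirichlet form and a weak Sobolev space which
contains its domain. We show that bounded Lipschitz elements of the latter space
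belong to the former.

In Section 3, we construct the discrete flows, prove their contraction
properties, and show that Lipschitz bounds survive the limit.

In Section 4, we prove that the discrete flows converge to the process of
\cite{DS}, and that this process is the only symmetric Markov solution of
\eqref{SRF}. When the Liouville measure is finite, we also prove uniqueness
without assuming the Markov property, and we compute the spectral gap. These
results concern almost every initial value. We do not prove pathwise uniqueness,
essential self-adjointness, or the Feller property for the weak topology.

\section{A criterion for the Dirichlet space}

We first describe the Liouville measure and the associated form, and then give
the criterion on which the later sections rest.

\subsection{Liouville measure and Dirichlet form}

Let $\Sigma$ be a closed, connected, oriented Riemannian surface with normalized
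area measure $v$. On $H^1(\Sigma)$ put
$$(f_1,f_2):=\frac1{2\pi}\int_\Sigma\nabla f_1\cdot\nabla f_2,\qquad
\|f\|:=(f,f)^{1/2}.$$
Let $X$ be the Gaussian free field with Cameron--Martin space
$H:=\{f\in H^1:v(f)=0\}$, realized on $\Omega:=H^{-1}(\Sigma)$ with law $\P$.
Its covariance $\G$ satisfies $(\G\rho,f)=\rho(f)-\rho(1)v(f)$, and
$X(\rho)=(X,\G\rho)$. Throughout we make the following assumption.
\begin{enumerate}
\item[{\bf(A)}] $\gamma\in(0,2)$, $\lambda\ge0$ and $s\in\{0\}\cup[1,\infty)$.
The measure $m\ll v$ is finite, and its density is continuous and positive
outside a finite set.
\end{enumerate}
This covers every surface of positive genus, see Examples \ref{E1} and \ref{E2}.
For $0<s<1$ the total mass has a regular boundary point at $0$, so a boundary
condition would be needed.

For a centered Gaussian variable $\xi$ let
$\ee(\xi):=\exp(\gamma\xi-\frac{\gamma^2}2\E\xi^2)$. Let $M=\ee(X)m$ be the
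Gaussian multiplicative chaos, see \cite{RV,Sh}. It satisfies
$M(X+f)=\e^{\gamma f}M(X)$ for $f\in H$, and $\E[M|X']=\ee(X')m$ for every
finite dimensional orthogonal projection $X'$ of $X$. Moreover, $M(1)$ has all
negative moments. On $\Omega\times\R$ define
$$\mu:=\e^cM,\qquad \LL_0:=\P(\mathrm dX)\,\e^{sc}\d c,\qquad
\LL:=\e^{-\lambda\mu(1)}\LL_0.$$
Taking $r=\mu(1)$ as a variable gives
\begin{equation}\label{POL}
\int F(X,\mu)\d\LL_0=\E\Big[M(1)^{-s}\int_0^\infty
F\Big(X,\frac{rM}{M(1)}\Big)r^{s-1}\d r\Big].
\end{equation}
So for $0<a<b$ the set $\{a\le\mu(1)\le b\}$ has finite measure, and $(X,f)$ has
all moments on it.

The conformal class of $\Sigma$ contains a flat metric with finitely many
conical points \cite{Tr}. This polyhedral surface has a triangulation
$\mathcal T_0$ by Euclidean triangles without obtuse angles \cite{BZ,Sa}. We fix
both. From now on $\mathrm dz$, $\nabla$ and the discs $B(z,r)$ refer to the
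flat metric, which does not change $(\cdot,\cdot)$. A function $\rho$ is
identified with $\rho\d z$ when it is used as a measure.

Let $\Sigma^\circ$ be the union of the open faces of $\mathcal T_0$ minus the
finite set in {\bf(A)}. Let $\theta$ be a smooth radial probability density on
$\R^2$ which is positive exactly on the open unit disc, and put
$$\theta_{z,r}:=r^{-2}\theta((\cdot-z)/r),\qquad X_r(z):=X(\theta_{z,r}).$$
It is known from \cite{BSS} that the chaos determines the field. We need the
following quantitative version.

\begin{lem}\label{LR}
For compact $K\subset\Sigma^\circ$ there are $C,r_0>0$ such that for $r\le r_0$
and $\rho\in L^2(\mathrm dz)$ supported in $K$,
\begin{equation}\label{REC}
\Var\Big(\int\rho(z)\log M(\theta_{z,r})\d z-\gamma X(\rho)\Big)
\le Cr^2\int\rho^2\d z.
\end{equation}
Consequently, $(X,c)$ is $\LL$-a.e.\ a Borel function of $\mu$.
\end{lem}

\begin{proof}
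(a) Let $M_{z,r}$ be the image of $r^{-2}\ee(X_r(z))^{-1}M|_{B(z,r)}$ under
$y\mapsto(y-z)/r$. Since $\G(y,y')+\log|y-y'|$ is smooth in each open face, the
field $X(z+r\,\cdot)-X_r(z)$ has covariance $-\log|y-y'|+O(1)$ on the unit disc,
and its covariance with $X_r(z)$ is $O(1)$. Thus $M_{z,r}$ is the chaos of this
field with respect to a density bounded above and below. All bounds are uniform
in $z\in K$ and $r\le r_0$.

Fix $p\in(1,4/\gamma^2)$ and let $\alpha:=(p-1)(2-\gamma^2p/2)>0$. Kahane's
convexity inequality and the moment estimates for log-correlated chaos
\cite[Section 2]{RV} give, with the same uniformity,
\begin{equation}\label{MOM}
\E M_{z,r}(B(y,\delta))^p\le C\delta^{2+\alpha},\qquad
\E M_{z,r}(D)^{-q}\le C(q,D),
\end{equation}
for $\delta\le1$, $q>0$ and discs $D\subset B(0,1)$.

(b) Let $\nu_z:=\theta_{z,r}M/M(\theta_{z,r})$. Covering the unit disc by
$O(\delta^{-2})$ discs of radius $\delta$, we obtain from \eqref{MOM} and
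H\"older's inequality that
$\E\sup_y\nu_z(B(y,\delta r))\le C\delta^{\alpha/p}$. Summing over dyadic
$\delta$ shows that
$$A_z:=1+\iint\log\frac{2r}{|y-y'|}\,\nu_z(\mathrm dy)\nu_z(\mathrm dy')$$
has bounded expectation. The measure $\nu_z-\theta_{z,r}$ has mass zero and
logarithmic energy at most $CA_z$. Extending a smooth $f$ from $B(z,r)$ to the
plane by inversion doubles its Dirichlet integral, so
$$|\nu_z(f)-\theta_{z,r}(f)|^2\le CA_z\int_{B(z,r)}|\nabla f|^2.$$
Also $\int_K|\theta_{z,r}(f)-f(z)|^2\d z\le Cr^2\|f\|^2$.

The variable in \eqref{REC} is square integrable by (a). Its derivative in the
direction $f\in H\cap C^\infty$ is $\gamma\int\rho(z)(\nu_z(f)-f(z))\d z$, whose
square is at most $Cr^2\|f\|^2\int\rho(z)^2A_z\d z$. The Gaussian Poincar\'e
inequality, in the basis of Laplace eigenfunctions, gives \eqref{REC}.

(c) If $\int\rho\d z=0$, then $M$ may be replaced by $\mu$ in \eqref{REC}, so
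$X(\rho)$ is a.e.\ a function of $\mu$. An element of $H$ annihilated by all
such $\rho$ is zero. Hence $X$, and then $\e^c=\mu(1)/M(1)$, are functions of
$\mu$.
\end{proof}

We may therefore regard $\LL$ also as a Radon measure on $\M\setminus\{0\}$, and
$\C$ is dense in $L^2(\LL)$. For $f\in H^1\cap C(\Sigma)$, the translation
$$S_t^f(X,c):=\big(X+t\gamma^{-1}(f-v(f)),\ c+tv(f)\big)$$
changes $\mu$ into $\e^{tf}\mu$. Let $\partial_f$ be the derivative along it, so
that $\partial_fF=\mu(f\De F)$ for $F\in\C$. By the Cameron--Martin formula,
$$\LL(\partial_fF)=-\LL(F\beta_f),\qquad
\beta_f:=-\gamma^{-1}(X,f)+sv(f)-\lambda\mu(f).$$

Let $\LL^*(\mathrm d\mu,\mathrm dz):=\LL(\mathrm d\mu)\mu(\mathrm dz)$. A
\emph{cylindrical field} is a finite sum $Y=\sum_jF_jf_j$ with $F_j\in\C$ and
$f_j\in C^\infty(\Sigma)$. Equivalently, $Y=\sum_jF_j\De G_j$ with
$F_j,G_j\in\C$. These fields are dense in $L^2(\LL^*)$, and the negative adjoint
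of $\De$ acts on them by $\dv(Ff)=\partial_fF+F\beta_f$. For $F,G\in\C$ put
$$\Gamma(F,G):=\mu(\De F\,\De G),\qquad \EE(F,G):=\LL(\Gamma(F,G)),$$
$$LF:=\dv\De F=\sum_{j,l}(\partial_j\partial_l\phi)\,\mu(f_jf_l)
+\sum_j(\partial_j\phi)\,\beta_{f_j}.$$
Then $\EE(F,G)=-\LL(FLG)$ and
\begin{equation}\label{DIV}
\dv(F\De G)=FLG+\Gamma(F,G)=\tfrac12\{FLG+L(FG)-GLF\}.
\end{equation}
So $\EE$ is closable, and by the chain rule its closure $(\EE,\D(\EE))$ is a
Dirichlet form. We denote its generator again by $L$ and its semigroup by $P_t$,
and write $\EE_1(u):=\EE(u,u)+\LL(u^2)$. Up to a constant time change, this is
the form used in \cite{DS}. The martingale problem for $(L,\C)$ is the weak
formulation of \eqref{SRF}.

\begin{defn}
\begin{enumerate}
\item[(1)] $(L,\C)$ is \emph{Markov unique} if it has only one self-adjoint
extension in $L^2(\LL)$ which generates a sub-Markov semigroup.
\item[(2)] The \emph{weak Sobolev space} $\W$ consists of those $w\in L^2(\LL)$
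for which $Y\mapsto\LL(w\dv Y)$ is bounded in the norm of $L^2(\LL^*)$ on
cylindrical fields. We define $\De w\in L^2(\LL^*)$ by
$\LL^*(Y\De w)=-\LL(w\dv Y)$.
\item[(3)] A function $u$ is \emph{a.e.\ $\ell$-Lipschitz} if
$|u(\mu)-u(\nu)|\le\ell\|\mu-\nu\|_\var$ for all $\mu,\nu$ in some set of full
$\LL$-measure.
\end{enumerate}
\end{defn}

With the inner product $\LL(uw)+\LL^*(\De u\,\De w)$, $\W$ is a Hilbert space
which contains $\D(\EE)$ as a closed subspace.

\subsection{A criterion with the total variation distance}

\begin{thm}\label{TW}
\begin{enumerate}
\item[$(1)$] Every bounded, a.e.\ Lipschitz $u\in\W$ belongs to $\D(\EE)$.
\item[$(2)$] If $\W=\D(\EE)$, then $(L,\C)$ is Markov unique.
\end{enumerate}
\end{thm}

The first assertion adapts the proof of the quasi-regularity criterion in
\cite[Section 2]{RWW}. Since $\M$ is not separable in total variation, we add a
compactness argument from the theory of extended metric spaces \cite{Sav}. See
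\cite{DSS} for related density results in metric Sobolev spaces over $\M$. The
second assertion is an instance of a general principle \cite[Chapter 3]{Eb}, and
we include its short proof. We need the following lemma.

\begin{lem}\label{LW} Let $w\in\W$.
\begin{enumerate}
\item[$(1)$] Let $f\in C^\infty(\Sigma)$. Let $F$ be a bounded Borel function
which vanishes outside a set $\{a\le\mu(1)\le b\}$, $a>0$, and is $C^1$ along
the orbits of $S^f$ with bounded derivative. Then
\begin{equation}\label{IBP}
\LL\big(F\mu(f\De w)\big)=-\LL\big(w(\partial_fF+F\beta_f)\big).
\end{equation}
\item[$(2)$] The truncations of $w$ converge to $w$ in $\W$. If $w$ is bounded,
there are $\chi_k\in C_c^\infty(0,\infty)$ such that $\chi_k(\mu(1))w\to w$ in
$\W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\kappa\in C_c^\infty(\R)$ let $F^\kappa:=\int\kappa(t)F\circ S_t^f\d t$,
so that $\partial_fF^\kappa=-F^{\kappa'}$. Choose uniformly bounded $F_k\in\C$,
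supported in a common compact subset of $\M\setminus\{0\}$, with $F_k\to F$ a.e.
Since $\C$ is invariant under $S_t^f$, \eqref{IBP} holds for $F_k^\kappa$. Since
$S_t^f$ preserves null sets, dominated convergence extends it to $F^\kappa$.
Now let $\kappa$ tend to $\delta_0$.

(2) The conditional measures of $\LL$ on the orbits of $S^f$ have smooth
positive densities. So (1) says that on almost every orbit $w$ has the weak
derivative $\mu(f\De w)$. Conversely, this property implies \eqref{IBP} for
$F\in\C$. Hence the one-dimensional chain and product rules hold in $\W$, which
proves the first claim.

For the second we need $0\le\chi_k\le1$ with $\chi_k\to1$ and
$\LL(w^2r\chi_k'(r)^2)\to0$, where $r=\mu(1)$. At infinity a cutoff of the form
$\chi(r/k)$ works. At zero we use \eqref{POL}. If $s\ge1$, logarithmic cutoffs
give $\int_0^1r^s\chi_k'(r)^2\d r\to0$.

If $s=0$, consider $w(r):=w(r\nu)$ for a probability measure $\nu$. Taking $f=1$
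above gives $rw'(r)^2\le\mu(|\De w|^2)$. Thus $\int_0^1(w'^2+w^2/r)\d r$ is
integrable in $\nu$, and in particular $w(0+)=0$. By Hardy's inequality,
$\int_0^1w^2r^{-2}\d r$ is integrable in $\nu$ as well. So a cutoff of the form
$\chi(kr)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}]
(1) By Lemma \ref{LW}(2), it suffices to show that $\chi(\mu(1))u\in\D(\EE)$ for
$\chi\in C_c^\infty(0,\infty)$. Let $\{f_j\}\subset C^\infty(\Sigma)$ be dense
in the unit ball of $C(\Sigma)$. Then
$$d_k(\mu,\nu):=\max_{j\le k}|\mu(f_j)-\nu(f_j)|\uparrow\|\mu-\nu\|_\var.$$
Let $K\subset\M$ be a compact set on which $u$ is weakly continuous and
$\ell$-Lipschitz, and define
$$u_k(\mu):=\|u\|_\infty\wedge\min_{\nu\in K}\{u(\nu)+\ell d_k(\mu,\nu)\}.$$
For $\mu\in K$ the sequence $u_k(\mu)$ increases and is at most $u(\mu)$. If
$\nu$ is a limit point of the minimizers, the limit of the minima is at least
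$u(\nu)+\ell d_j(\mu,\nu)$ for every $j$. Hence it is at least
$u(\nu)+\ell\|\mu-\nu\|_\var\ge u(\mu)$. So $u_k\to u$ on $K$.

Each $u_k$ is an $\ell$-Lipschitz function of $(\mu(f_j))_{j\le k}$ for the
maximum norm. Its mollifications therefore have extrinsic derivatives bounded by
$\ell$. Thus $\chi(\mu(1))u_k\in\D(\EE)$, with $\EE_1$-norm bounded
independently of $k$ and $K$. By Lusin's theorem, $K$ can be chosen to fill
$\{\mu(1)\in\supp\chi\}$ up to arbitrarily small measure. So $\chi(\mu(1))u$ is
the $L^2$-limit of a bounded sequence in $\D(\EE)$, and belongs to $\D(\EE)$.

(2) Let $T_t$ be a symmetric sub-Markov semigroup whose generator extends
$(L,\C)$, and let $\EE'$ be its Dirichlet form. Then $\EE'$ extends $\EE$. By
truncation, it suffices to prove that every bounded $w\in\D(\EE')$ lies in $\W$.

Let $\sigma_t$ be the symmetric measure with
$\sigma_t(F\otimes G)=\LL(FT_tG)$, and write $\delta w:=w(\mu)-w(\nu)$. Apply
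$L=\lim t^{-1}(T_t-1)$ to the last expression in \eqref{DIV}. This gives, for
$F,G\in\C$,
$$-\LL(w\dv(F\De G))=\lim_{t\downarrow0}\frac1{2t}\Big\{\int F(\mu)\,\delta w\,
\delta G\d\sigma_t+\LL\big(wFG(1-T_t1)\big)\Big\}.$$
Take $\chi\in\C$ with $0\le\chi\le1$ and $\chi=1$ near $\supp F$. On $\supp F$,
$$0\le t^{-1}(1-T_t1)\le t^{-1}(\chi-T_t\chi)\to-L\chi=0\quad\text{in }L^2,$$
so the last term does not contribute. For $Y=\sum_jF_j\De G_j$, the
Cauchy--Schwarz inequality now yields
$$|\LL(w\dv Y)|^2\le\EE'(w,w)\lim_{t\downarrow0}\frac1{2t}\int
\Big|\sum_jF_j(\mu)\delta G_j\Big|^2\d\sigma_t=\EE'(w,w)\LL^*(Y^2).$$
The last equality is the preceding formula for $w=G_l$, $F=F_jF_l$ and $G=G_j$.
Hence $w\in\W$.
\end{proof}

\section{Discrete stochastic Ricci flows}

Let $\mathcal T_n$ be obtained from $\mathcal T_0$ by $n$ midpoint subdivisions.
Let $N_n$ be its vertex set and $h:=2^{-n}$. Let $V_n$ be the space of
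continuous functions which are affine on each triangle, with nodal basis
$(e_i)_{i\in N_n}$. Since no angle is obtuse, the cotangent formula gives
\begin{equation}\label{COT}
a_{ij}:=-\gamma^{-2}(e_i,e_j)\ge0,\qquad i\ne j.
\end{equation}

For smooth $f$, the interpolants $I_nf:=\sum_if(i)e_i$ converge to $f$ uniformly
and in $H^1$. This is standard away from the conical points. At distance $r$
from a point of angle $2\pi/a$ we have $|\nabla^jf|\le Cr^{a-j}$ for $j=1,2$. So
the squared $H^1$ error near that point is
$O(h^{2a}+h^2\int_h^1r^{2a-3}\d r)\to0$.

As in \cite{She}, let $X_n$ be the orthogonal projection of $X$ on $V_n\cap H$.
Thus $X_n(z)=(X,k_z)$, where $k_z\in V_n\cap H$ satisfies
$(k_z,f)=f(z)-v(f)$ for $f\in V_n$. On $V_n$ the quantity $\|f\|^2$ is
comparable to the sum of the squared increments along edges, and any two vertices
are joined by $O(1/h)$ edges. Hence
\begin{equation}\label{KZ}
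\|k_z-k_i\|\le C\quad(z\in\supp e_i),\qquad \sup_z\|k_z\|\le Ch^{-1/2}.
\end{equation}
Define
$$M_n:=\sum_{i\in N_n}m(e_i)\ee(X_n(i))\delta_i,\qquad\mu_n:=\e^cM_n.$$
These take values in $\M_n:=\{\sum_ix_i\delta_i:x_i>0\}$, which we identify with
$(0,\infty)^{N_n}$.

\subsection{Lipschitz functions of the discrete measures}

\begin{thm}\label{TL}
\begin{enumerate}
\item[$(1)$] $M_n(f)\to M(f)$ in $L^1(\P)$ for $f\in C(\Sigma)$, and
$\sup_n\E M_n(1)^{-q}<\infty$ for all $q>0$.
\item[$(2)$] Let $u_n:\M_n\to\R$ be uniformly bounded and $\ell$-Lipschitz for
$\|\cdot\|_\var$. Then every weak$^*$ limit point of $u_n(\mu_n)$ in
$L^\infty(\LL_0)$ is a.e.\ $\ell$-Lipschitz.
\end{enumerate}
\end{thm}

The proof uses two lemmas. The first says that $X_n(i)$ is almost a local
average of $X$.

\begin{lem}\label{LP}
Let $K\subset\Sigma^\circ$ be a compact subset of one face, and let $\vv>0$.
There is $\rho\in C_c^\infty(\R^2)$ with integral $1$ such that
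$\rho_i:=h^{-2}\rho((\cdot-i)/h)$ satisfies $\|k_i-\G\rho_i\|\le5\vv$ for all
large $n$ and all $i\in N_n\cap K$.
\end{lem}

\begin{proof}
For a function $f$ on the plane write $f^i:=f((\cdot-i)/h)$. Under this
rescaling, $\mathcal T_n$ becomes, inside the face, part of a fixed periodic
triangulation of the plane. Let $V_\infty$ be the Hilbert space of its piecewise
affine functions with finite Dirichlet integral, modulo constants. Compactly
supported functions are dense in $V_\infty$, as one sees by truncating the nodal
values and multiplying them by logarithmic cutoffs.

(a) Let $g_i:=\G\theta_{i,h}$ and $\omega:=-\log|\cdot|*\theta$. Let $\chi$ be a
smooth cutoff supported in the open face and equal to $1$ near $K$. Put
$\omega_i:=\chi\cdot(\omega^i-\log h)$. The functions $g_i-\omega_i$ are bounded
in $C^2(\Sigma)$, so their distances to $V_n$ tend to zero uniformly. Since
$|\nabla^2\omega_i(z)|\le C(h+|z-i|)^{-2}$,
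$$h^{-1}|\omega_i-I_n\omega_i|+|\nabla(\omega_i-I_n\omega_i)|
\le Ch(h+|z-i|)^{-2}.$$
Cutting off $\omega_i-I_n\omega_i$ smoothly at distance $Rh$ from $i$ therefore
changes it by $O(1/R)$ in norm. For large $n$ the result is $\phi^i$, where the
compactly supported function $\phi\in H^1(\R^2)$ does not depend on $n$ or $i$.
Taking $R$ large, we find $\pi_i\in V_n$ such that
\begin{equation}\label{P1}
\|g_i-\phi^i-\pi_i\|\le\vv.
\end{equation}

(b) The functional $\Theta(f):=f(0)-\theta(f)+(\phi,f)$ vanishes on constants
and involves finitely many nodal values, so it is continuous on $V_\infty$.
Choose a compactly supported $\psi\in V_\infty$ with
$|\Theta(f)-(\psi,f)|\le\vv\|f\|$ on $V_\infty$. For large $n$, uniformly in
$i\in K$,
\begin{equation}\label{P2}
|\Theta(f(i+h\,\cdot))-(\psi^i,f)|\le2\vv\|f\|,\qquad f\in V_n.
\end{equation}
Indeed, a sequence of counterexamples of norm $1$, rescaled and normalized to
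vanish at $0$, would have a local limit point $f\in V_\infty$ with $\|f\|\le1$
and $|\Theta(f)-(\psi,f)|\ge2\vv$.

Now $\Theta(f(i+h\,\cdot))=(k_i-g_i+\phi^i,f)$ for $f\in V_n$. So \eqref{P1} and
\eqref{P2} show that $k_i-\pi_i-\psi^i\in V_n$ has norm at most $3\vv$. Hence
$\|k_i-g_i-(\psi-\phi)^i\|\le4\vv$. Choose $\eta\in C_c^\infty(\R^2)$ with
$\|\eta-\psi+\phi\|\le\vv$, and take $\rho:=\theta-\frac1{2\pi}\Delta\eta$. Then
$\G\rho_i=g_i+\eta^i$ up to a constant.
\end{proof}

The second lemma expresses $M_n$ through $M$.

\begin{lem}\label{LLoc}
For every $\vv>0$ there are constants $R,C$ and functions
$\Psi_{n,i}:\M\to[0,\infty)$, $i\in N_n$, such that
\begin{equation}\label{PSI}
\Psi_{n,i}(t\mu)=t\Psi_{n,i}(\mu)\ \ (t\ge0),\qquad
|\Psi_{n,i}(\mu)-\Psi_{n,i}(\nu)|\le C|\mu-\nu|(B(i,Rh)),
\end{equation}
and such that $\Psi_n(\mu):=\sum_i\Psi_{n,i}(\mu)\delta_i$ satisfies
$\limsup_n\E\|M_n-\Psi_n(M)\|_\var\le\vv$.
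\end{lem}

\begin{proof}
Choose a compact $K\subset\Sigma^\circ$ whose interior carries almost all of
$m$, and put $\Psi_{n,i}=0$ for $i\notin K$. It suffices to make
$\E|M_n(\{i\})-\Psi_{n,i}(M)|/m(e_i)$ arbitrarily small, uniformly for $i\in K$
and large $n$. All estimates below are uniform in this sense.

By Pinsker's inequality,
$\E|\ee(\xi)-\ee(\xi')|\le\gamma\|\xi-\xi'\|_{L^2}$ for jointly Gaussian
$\xi,\xi'$. So by Lemma \ref{LP}, applied in each face, we may replace
$\ee(X_n(i))$ by $\ee(X(\rho_i))$. Fix $R$ with $\supp\rho\subset B(0,R-1)$, and
set
$$B_i:=B(i,Rh),\quad E_i:=\ee(X_{Rh}(i)),\quad
\xi_i:=\frac{\ee(X(\rho_i))}{E_i},\quad \tilde M:=\frac{M|_{B_i}}{h^2E_i}.$$
The variable $\log\xi_i$ is Gaussian with bounded mean and variance, and
\eqref{MOM} applies to $\tilde M$ after rescaling. Fix $q\in(1,p)$.

(a) The pair $(\xi_i,\tilde M)$ does not change when $X$ is shifted by an
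element of $H$ which is constant on $B_i$. Weighting $\P$ by $E_i$ shifts $X$ by
$\gamma\G\theta_{i,Rh}$, whose gradient is $O(1/(Rh))$ near $B_i$. Subtracting
its value at $i$ and multiplying by a cutoff, we see that on $B_i$ it agrees, up
to a constant, with a function of bounded norm. So the Cameron--Martin formula
and H\"older's inequality give
\begin{equation}\label{TILT}
\E[E_i\,\Theta(\xi_i,\tilde M)]\le C\|\Theta(\xi_i,\tilde M)\|_{L^q(\P)}
\end{equation}
for every measurable $\Theta\ge0$.

(b) Let $\vv'>0$. Since $\xi_i$ and $\tilde M(B_i)^{-1}$ have bounded moments of
all orders, there is $A$ such that
$$\|\xi_i-\xi_i\wedge A\tilde M(B_i)\|_{L^q}\le\vv'.$$
For $\tau\in(0,1)$ define
$$T_i(\nu):=\kappa_i\exp\int\rho_i(z)\log\big(h^2\nu(\theta_{z,\tau h})\big)\d z,$$
where $\kappa_i$ is chosen so that $\E\log T_i(\tilde M)=\E\log\xi_i$. The
function $T_i$ is homogeneous of degree one. For fixed $\tau$, the constants
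$\kappa_i$ are bounded by \eqref{MOM}. By Lemma \ref{LR},
$$\E|\log T_i(\tilde M)-\log\xi_i|^2\le C\tau^2\int\rho^2\d z.$$
As $\tilde M(B_i)$ is bounded in $L^p$, we can therefore fix $\tau$ such that
$$\|\xi_i-T_i(\tilde M)\wedge A\tilde M(B_i)\|_{L^q}\le2\vv'.$$

(c) For $\delta>0$ consider the convex cone
$$\mathcal K_i:=\{\nu:\ h^2\nu(\theta_{z,\tau h})\ge\delta\nu(B_i)>0
\text{ for all }z\in\supp\rho_i\}.$$
There is a family of discs of radius $\tau h/4$, of bounded cardinality, such
that each $B(z,\tau h/2)$ with $z\in\supp\rho_i$ contains one of them. So
\eqref{MOM} gives $\P(\tilde M\notin\mathcal K_i)\to0$ as $\delta\to0$.

On $\mathcal K_i$ all the numbers $h^2\nu(\theta_{z,\tau h})$ are comparable to
$\nu(B_i)$. Hence $|\De T_i|\le C'1_{B_i}$ there, with
$C'=C'(\rho,\tau,\delta)$. By convexity,
$|T_i(\nu)-T_i(\nu')|\le C'|\nu-\nu'|(B_i)$ on $\mathcal K_i$. Thus
$$\tilde\Psi_i(\mu):=A\mu(B_i)\wedge\inf_{\nu\in\mathcal K_i}
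\{T_i(\nu)+C'|\mu-\nu|(B_i)\}$$
satisfies \eqref{PSI}, and equals $A\mu(B_i)\wedge T_i(\mu)$ on $\mathcal K_i$.
For small $\delta$ we get $\|\xi_i-\tilde\Psi_i(\tilde M)\|_{L^q}\le3\vv'$.

Finally put $\Psi_{n,i}:=h^{-2}m(e_i)\tilde\Psi_i$, noting that $h^{-2}m(e_i)$
is bounded on $K$. By homogeneity and \eqref{TILT},
$$\E|m(e_i)\ee(X(\rho_i))-\Psi_{n,i}(M)|
=m(e_i)\E\big[E_i|\xi_i-\tilde\Psi_i(\tilde M)|\big]\le3C\vv'm(e_i),$$
where $C$ does not depend on $\vv'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
The discs $B(i,Rh)$ have bounded overlap. So for fixed $\vv$ the maps $\Psi_n$
are Lipschitz in total variation, with a constant $C_\vv$ independent of $n$.

(1) Since $M_n(1)\le\|M_n-\Psi_n(M)\|_\var+C_\vv M(1)$ for every $\vv$, the
variables $M_n(1)$ are uniformly integrable.

We use Shamov's theorem \cite[Theorem 25]{Sh}. It concerns chaos measures built
from one Gaussian vector over one finite measure space. Suppose that their total
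masses are uniformly integrable, that the fields evaluated at each
Cameron--Martin vector converge in measure, and that the covariance kernels
converge in measure to the kernel of the limit field. Then the integrals of
bounded functions converge in $L^1(\P)$ to those for the limit chaos.

We apply this on $(\Sigma\times[0,1],m\otimes\mathrm dt)$ to the fields
$X_n(i_n(z,t))$, where $i_n(z,\cdot)$ takes the value $i$ with probability
$e_i(z)$. For $f\in V_n$,
\begin{equation}\label{NOD}
|f(i_n(z,t))-f(z)|\le Ch|\nabla f(z)|\quad\text{a.e.}
\end{equation}
The projections on $V_n\cap H$ converge strongly to the identity, so \eqref{NOD}
gives the second condition. Since $\G$ is Hilbert--Schmidt, the kernels
$(k_z,k_{z'})$ converge to $\G$ in $L^2(v\otimes v)$. By \eqref{NOD} and
\eqref{KZ}, replacing $z$ and $z'$ by the chosen vertices changes them by
$O(h^{1/2})$ in $L^2$ of the flat measure. This gives the third condition. Hence
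$M_n(f)\to M(f)$ for continuous $f$.

For the negative moments we argue as in \cite{PV}. The variable $\log M_n(1)$ is
a convex function of a Gaussian vector. By Ehrhard's inequality \cite{Eh},
$$\psi_n(t):=\Phi^{-1}\big(\P(\log M_n(1)\le t)\big)$$
is concave, where $\Phi$ is the standard normal distribution function. By
tightness there are $a<b$ with $\psi_n(a)\le0$ and $\psi_n(b)\ge1$ for all $n$.
So $\psi_n(t)\le-(a-t)/(b-a)$ for $t<a$. This is a uniform Gaussian bound on the
lower tail of $\log M_n(1)$.

(2) We first prove a deterministic statement. For fixed $\vv$, any
$\mu,\mu'\in\M$ and any $\eta>0$, there is $\sigma\in C(\Sigma)$ with
$|\sigma|\le1$ such that, for all large $n$,
\begin{equation}\label{SGN}
\|\Psi_n(\mu)-\Psi_n(\mu')\|_\var\le(\Psi_n(\mu)-\Psi_n(\mu'))(\sigma)+\eta.
\end{equation}
Let $\nu:=\mu+\mu'$ and $\delta>0$. Choose $f\in C(\Sigma;[0,1])$ with
$$\|\mu-f\nu\|_\var=\|\mu'-(1-f)\nu\|_\var\le\delta.$$
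By \eqref{PSI}, $|\Psi_{n,i}(f\nu)-f(i)\Psi_{n,i}(\nu)|$ is at most
$C\nu(B(i,Rh))$ times the oscillation of $f$ on $B(i,Rh)$. The same holds for
$1-f$. Therefore
$$\limsup_n\|\Psi_n(\mu)-\Psi_n(\mu')-(2f-1)\Psi_n(\nu)\|_\var\le2C_\vv\delta.$$
Choose a continuous $\sigma$ with $|\sigma|\le1$ and
$\sigma\cdot(2f-1)\ge|2f-1|-\delta$. As $\Psi_n(\nu)$ is a positive measure of
mass at most $C_\vv\nu(1)$, \eqref{SGN} follows when $\delta$ is small.

Now let $u$ be a weak$^*$ limit along a subsequence. Let $\Psi_n^k$ correspond
to $\vv=2^{-k}$, and put $\Delta_{k,n}:=\|M_n-\Psi^k_n(M)\|_\var$. By Koml\'os'
theorem \cite{Ko}, an $L^1$-bounded sequence on a probability space has a
subsequence all of whose further subsequences have a.s.\ convergent Ces\`aro
means. A diagonal argument gives a subsequence along which, almost everywhere,
\begin{itemize}
\item $M_n\to M$ weakly;
\item the Ces\`aro means of $u_n(\mu_n)$ converge, necessarily to $u$;
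\item for each $k$, the Ces\`aro means of $\Delta_{k,n}$ converge to some
$\Delta_k$.
\end{itemize}
By Fatou's lemma $\E\Delta_k\le2^{-k}$, so $\Delta_k\to0$ a.e.

Let $(X,c)$ and $(X',c')$ be any two points with all these properties, and mark
the quantities at the second point by primes. By \eqref{SGN}, for large $n$,
$$|u_n(\mu_n)-u_n(\mu_n')|\le\ell\big\{(\mu_n-\mu_n')(\sigma)
+2\e^c\Delta_{k,n}+2\e^{c'}\Delta'_{k,n}+\eta\big\}.$$
Here $(\mu_n-\mu_n')(\sigma)\to(\mu-\mu')(\sigma)\le\|\mu-\mu'\|_\var$. Take
Ces\`aro limits, and then let $\eta\to0$ and $k\to\infty$. This gives
$|u(\mu)-u(\mu')|\le\ell\|\mu-\mu'\|_\var$.
\end{proof}

\subsection{Contraction of the discrete flows}

Write $\mu_n=\sum_ix_i\delta_i$. Then $x_i=m_i\e^{\varphi_i}$, where
$$m_i:=m(e_i)\e^{-\gamma^2\|k_i\|^2/2},\qquad
\varphi=\sum_i\varphi_ie_i:=\gamma X_n+c.$$
Let $\LL_n$ be the image of $\e^{-\lambda\mu_n(1)}\LL_0$ under $\mu_n$. In the
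coordinates $\varphi$ its density is proportional to
$\exp(-\frac{\|\varphi\|^2}{2\gamma^2}+sv(\varphi)-\lambda\sum_ix_i)$. On $\M_n$
the extrinsic derivative at $i$ is $\partial_i=\partial/\partial x_i$. Let
$\EE^n$ be the closure of
$$\EE^n(u,u):=\int\sum_ix_i(\partial_iu)^2\d\LL_n,\qquad u\in C_c^\infty(\M_n).$$
Its generator is $L_n=\sum_i(x_i\partial_i^2+b_i\partial_i)$, where
\begin{equation}\label{BI}
\begin{split}
b_i&:=\sum_{j\ne i}a_{ij}(\varphi_j-\varphi_i)+sv(e_i)-\lambda x_i\\
&=-\gamma^{-1}(X,e_i)+sv(e_i)-\lambda x_i.
\end{split}
\end{equation}

As in \cite{RWW}, the square map $x_i=y_i^2$ turns $\sum_ix_i(\partial_iu)^2$
into $\frac14|\nabla_yu|^2$. So $\EE^n$ is the form of a Brownian motion with
smooth gradient drift in an open orthant, killed when it leaves all compact
sets, see \cite{FOT}. In the variables $x$, this process is the pathwise unique
solution, up to its lifetime $\zeta$, of the \emph{discrete stochastic Ricci
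flow}
\begin{equation}\label{SDE}
\mathrm dx_i=b_i(x)\d t+\sqrt{2x_i}\d B_i,\qquad i\in N_n.
\end{equation}
We put $x(t)=0$ for $t\ge\zeta$ and denote the semigroup by $P_t^n$. Let
$\ell_t:=\lambda/(\e^{\lambda t}-1)$, with $\ell_t:=1/t$ if $\lambda=0$.

\begin{thm}\label{TD}
\begin{enumerate}
\item[$(1)$] The total mass $Z$ solves
$\mathrm dZ=(s-\lambda Z)\d t+\sqrt{2Z}\d B$, and $\zeta$ is its hitting time of
$0$. In particular $\zeta=\infty$ if $s\ge1$. Moreover, the restrictions of the
functions in $\C$ belong to $\D(L_n)$.
\item[$(2)$] For $F\in\C$, the function $P_t^nF$ is Lipschitz for
$\|\cdot\|_\var$ with constant $\e^{-\lambda t}\|\De F\|_\infty$. If
$0\le F\le1$, it is also $\ell_t$-Lipschitz.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Summing \eqref{SDE} gives the equation for $Z$, whose solution does not
explode. Let $V:=-\sum_im_i\varphi_i$, $S:=\sum_i\e^{-\varphi_i}$ and
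$p_i:=\e^{-\varphi_i}/S$. Then
$$L_nV=\sum_i\e^{-\varphi_i}(1-b_i)\le\lambda\sum_im_i
+S\Big\{1-\frac12\sum_{i\ne j}a_{ij}(p_i-p_j)\log\frac{p_i}{p_j}\Big\}.$$
The graph $\{a_{ij}>0\}$ is connected, since $\|f\|=0$ only for constants. So
the last sum tends to infinity as $\min_ip_i\to0$. Hence the bracket is positive
only where the oscillation of $\varphi$ is bounded, and there $S\le C_n/Z$. Thus
$L_nV\le C_n(1+1/Z)$.

On $\{1/k\le Z\le k\}$, the function $V$ is bounded below and tends to infinity
at the boundary of the orthant. So $\zeta$ is the limit of the exit times of $Z$
from $(1/k,k)$.

For $G\in\C$ we have $L_nG\in L^2(\LL_n)$, by \eqref{BI} and the analogue of
\eqref{POL} for $M_n$. As $G$ vanishes near $0$, It\^o's formula gives
$P_t^nG-G=\int_0^tP_r^nL_nG\d r$. Hence $G\in\D(L_n)$.

(2) We combine the principle that order preservation and conservation of mass
imply $L^1$ contraction \cite{CT} with the additivity of branching noise
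\cite{SW}. Comparing two initial values with their minimum, we may assume that
they are $x(0)$ and $x(0)+z(0)$, with $z(0)\ge0$.

Up to time $\zeta$, take a weak solution of \eqref{SDE} together with
$$\mathrm dz_i=\{b_i(x+z^+)-b_i(x)\}\d t+\sqrt{2z_i^+}\d B_i',$$
where $B'$ is independent of $B$. It exists up to explosion since the
coefficients are continuous. When $z_i\le0$ the noise vanishes, and by
\eqref{COT} the drift is nonnegative. So $z\ge0$. The process $x+z$ solves
\eqref{SDE} for another Brownian motion, and $D:=\sum_iz_i$ satisfies
$$\mathrm dD=-\lambda D\d t+\sqrt{2D}\d B''.$$
In particular $z$ does not explode. If $\zeta<\infty$, then $s=0$, and we
continue $x+z$ alone after $\zeta$. The difference $D$ of the two masses still
satisfies the last equation.

Thus the distance between the two solutions is the Feller diffusion $D$, for
which
$$\E D_t=\e^{-\lambda t}D_0,\qquad \P(D_t>0)=1-\e^{-\ell_tD_0}\le\ell_tD_0.$$
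Both assertions follow.
\end{proof}

\section{Solving the approximation and uniqueness problems}

We now combine Theorems \ref{TW}, \ref{TL} and \ref{TD}.

\subsection{Convergence of the discrete flows}

\begin{thm}\label{TC}
Assume {\bf(A)}, and let $0\le F\in\C$ with $\LL(F)>0$. The solutions of
\eqref{SDE} with initial laws $F\LL_n/\LL_n(F)$ converge in law in
$C([0,\infty);\M)$. The limit is the Markov process with semigroup $P_t$,
initial law $F\LL/\LL(F)$ and cemetery $0$.
\end{thm}

The key step is the convergence of the resolvents in energy.

\begin{lem}\label{LE}
Let $F\in\C$, $u_n:=(1-L_n)^{-1}F$ and $u:=(1-L)^{-1}F$. Then
\begin{equation}\label{EN}
\lim_n\EE^n_1(u_n-G)=\EE_1(u-G),\qquad G\in\C.
\end{equation}
\end{lem}

\begin{proof}
(a) By \eqref{BI}, $L_nG$ is obtained from $LG$ by replacing $\mu$ with $\mu_n$,
and $\beta_f$ with
$$-\gamma^{-1}(X,I_nf)+sv(I_nf)-\lambda\mu_n(f).$$
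By Theorem \ref{TL}(1), $G(\mu_n)\to G(\mu)$ and $L_nG(\mu_n)\to LG(\mu)$
locally in $\LL_0$-measure. For $p\ge1$, the variables
$M_n(1)^{-s}(1+|(X,I_nf)|^p)$ are uniformly integrable. So the $L^p(\LL_0)$
norms converge too, by \eqref{POL} and its analogue for $M_n$. Hence both
convergences hold in $L^p(\LL_0)$. They persist after multiplication by a
bounded continuous function of $\mu_n$, respectively $\mu$, such as
$\e^{-\lambda\mu_n(1)}$.

(b) The functions $u_n$ are bounded by $\|F\|_\infty$, and by Theorem \ref{TD}
they are Lipschitz with constant $\|\De F\|_\infty$. Let $\bar u$ be a weak$^*$
limit point of $u_n(\mu_n)$. By Theorem \ref{TL}(2), $\bar u$ is a.e.\
Lipschitz.

We have $\EE_1^n(u_n)\le\LL_n(F^2)\le C^2$. For $Y=\sum_jF_j\De G_j$, define
$\dv_nY$ by \eqref{DIV} with $L_n$ in place of $L$. The product rule for $\EE^n$
gives
$$|\LL_n(u_n\dv_nY)|\le C\Big(\int\nu(Y(\nu)^2)\LL_n(\mathrm d\nu)\Big)^{1/2},
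\qquad |\LL_n(u_nG)|\le C\LL_n(G^2)^{1/2}.$$
By (a) these bounds pass to the limit, so $\bar u\in\W$. Theorem \ref{TW}(1)
now gives $\bar u\in\D(\EE)$.

(c) Letting $n\to\infty$ in $\LL_n(u_n(G-L_nG))=\LL_n(FG)$ gives
$\EE_1(\bar u,G)=\LL(FG)$ for $G\in\C$. Hence $\bar u=u$, and the whole sequence
converges weakly$^*$. Finally,
$$\EE_1^n(u_n-G)=\LL_n(u_nF)-2\LL_n(FG)+\EE_1^n(G),$$
and each term converges to its counterpart for $\EE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Define isometries of $L^2(\LL_n)$ and $L^2(\LL)$ into $L^2(\LL_0)$ by
$$J_nG:=\e^{-\lambda\mu_n(1)/2}G(\mu_n),\qquad JG:=\e^{-\lambda\mu(1)/2}G(\mu).$$
By Lemma \ref{LR}, $J$ is onto. We have $J_nG\to JG$ for $G\in\C$. Taking $G$
close to $u$ in \eqref{EN}, we obtain $J_nu_n\to Ju$. Hence the self-adjoint
contractions $J_n(1-L_n)^{-1}J_n^*$ converge strongly to $J(1-L)^{-1}J^*$.
Applying the continuous function $r\mapsto\e^{t-t/r}$ on $[0,1]$ gives
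\begin{equation}\label{SG}
J_nP_t^nJ_n^*\to JP_tJ^*\quad\text{strongly},\qquad t>0.
\end{equation}
For $G\in\C$, multiplication by $G(\mu_n)$ converges strongly as well. So for
$G_1,\dots,G_k\in\C$,
$$\LL_n\big(FP^n_{t_1}(G_1P^n_{t_2}(\cdots P^n_{t_k}G_k))\big)\to
\LL\big(FP_{t_1}(G_1P_{t_2}(\cdots P_{t_k}G_k))\big).$$
This identifies every limit law on $C([0,\infty);\M)$.

It remains to prove tightness. For $G\in\C$, the martingale part of $G(x(t))$
has a bracket with bounded density, and
$$\E|L_nG(x(t))|^2\le\|F\|_\infty\LL_n(|L_nG|^2)/\LL_n(F)\le C.$$
So the processes $G(x(\cdot))$ are tight. The total masses are tight by Theorem
\ref{TD}(1). For smooth $f$, the function $\mu\mapsto\mu(f)$ is a uniform limit
of elements of $\C$ on each set $\{\m(1)\le b\}$. Since $\Sigma$ is compact,
tightness follows.
\end{proof}

\subsection{Uniqueness of the stochastic Ricci flow}

When $s\ge1$ and $\lambda>0$, the measure $\LL$ is finite by \eqref{POL}, and we
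write $\bar\LL:=\LL/\LL(1)$. The second assertion below uses the notion of an
energy solution, see \cite{GP}.

\begin{thm}\label{TU} Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] $\W=\D(\EE)$, and $(L,\C)$ is Markov unique.
\item[$(2)$] Let $s\ge1$ and $\lambda>0$. Let $(\mu_t)_{t\ge0}$ be a continuous
process whose one-time marginals equal $\bar\LL$. Suppose that it and each
reversal $(\mu_{T-t})_{t\le T}$ solve the martingale problem for $(L,\C)$ in
their own filtrations. Then it is the Markov process with semigroup $P_t$.
\end{enumerate}
\end{thm}

For $F\in\C$, let $u_n$ and $u$ be as in Lemma \ref{LE}. By elliptic regularity
$u_n$ is smooth on $\M_n$. By Theorem \ref{TD}, the field
$$U_n:=\sum_i\partial_iu_n(\mu_n)\,e_i$$
satisfies $|U_n|\le\|\De F\|_\infty$. We first identify its limit.

\begin{lem}\label{LG}
On every set $\{a\le\mu(1)\le b\}$ with $a>0$, we have $U_n\to\De u$ in
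$\LL^*$-measure and $(\mu_n-\mu)(U_n)\to0$ in $\LL$-measure.
\end{lem}

\begin{proof}
Let $\xi_i\ge0$ be functions of $X_n$. By the Cauchy--Schwarz inequality,
$$\E[\ee(X_n(z))\xi_i]\le\e^{\gamma^2\|k_z-k_i\|^2/2}\,
\E[\ee(X_n(i))\xi_i^2]^{1/2}.$$
Using $\E[M|X_n]=\ee(X_n)m$ and \eqref{KZ}, we deduce
\begin{equation}\label{CMP}
\E\sum_i(M+M_n)(e_i)\,\xi_i\le C\Big(\E\sum_iM_n(e_i)\,\xi_i^2\Big)^{1/2}.
\end{equation}
Let $A_n:=\{|c|\le R,\ \mu_n(1)\le R\}$ and $G\in\C$. For fixed $c$, apply
\eqref{CMP} to $\xi_i=1_{A_n}|\partial_i(u_n-G)(\mu_n)|$, and then integrate in
$c$. By \eqref{EN},
$$\limsup_n\int_{A_n}(\mu+\mu_n)\big(|U_n-I_n\De G(\mu_n)|\big)\d\LL
\le C_R\,\EE_1(u-G)^{1/2},$$
where $C_R$ does not depend on $G$.

Both $\|I_n\De G(\mu_n)-\De G(\mu)\|_\infty$ and $(\mu_n-\mu)(\De G(\mu))$ tend
to zero in measure on $\{a\le\mu(1)\le b\}$. The measure of the part of this set
outside $A_n$ tends to zero as $n\to\infty$ and then $R\to\infty$. So the lemma
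follows by letting $n\to\infty$, then $G\to u$ in $\D(\EE)$, and finally
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}]
(1) We claim that
\begin{equation}\label{KEY}
\LL(wu)+\LL^*(\De w\,\De u)=\LL(wF),\qquad w\in\W.
\end{equation}
Since $u\in\D(\EE)$ and $F\in\C$ is arbitrary, this shows that the orthogonal
complement of $\D(\EE)$ in $\W$ is zero. Theorem \ref{TW}(2) then gives Markov
uniqueness.

By Lemma \ref{LW}(2), we may assume that $w$ is bounded and that $w$ and
$\De w$ vanish outside a set $\{a\le\mu(1)\le b\}$, $a>0$. Then \eqref{IBP}
holds for test functions $\psi(\varphi)$ with $\psi\in C_c^\infty(V_n)$, as one
sees by inserting a cutoff in $\mu(1)$. For these test functions it extends to
$f=e_i$, by approximating $e_i$ with smooth functions uniformly and in $H^1$. In
this direction
$$\partial_{e_i}=x_i\partial_i,\qquad\beta_{e_i}=b_i+\lambda(\mu_n-\mu)(e_i).$$

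Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $[a,b]$, and
$\kappa\in C_c^\infty(V_n)$ equal to $1$ near $0$. Put $\chi_n:=\chi(\mu_n(1))$.
Apply \eqref{IBP} with $f=e_i$ and the test function
$\kappa(\varphi/R)\chi_n\partial_iu_n$, and sum over $i$. Since $\partial_iu_n$
is bounded, the terms containing derivatives of $\kappa$ are $O(1/R)$. The
function $L_nu_n=u_n-F$ is bounded too. So letting $R\to\infty$ gives
\begin{multline*}
\LL^*(\chi_nU_n\De w)=\LL\big(w\chi_n(F-u_n)(\mu_n)\big)\\
-\LL\big(w\chi'(\mu_n(1))\mu_n(U_n)\big)
-\lambda\LL\big(w\chi_n(\mu_n-\mu)(U_n)\big).
\end{multline*}

The three integrands on the right are uniformly bounded and live on a set of
finite measure. On this set $\chi_n\to1$ and $\chi'(\mu_n(1))\to0$ in measure.
By Lemma \ref{LG} the last two terms tend to zero, and the first tends to
$\LL(w(F-u))$. On the left, $\chi_nU_n$ is uniformly bounded and converges in
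measure to $\De u$, while $\De w\in L^1(\LL^*)$. This proves \eqref{KEY}.

(2) We use the forward and backward martingales of Lyons and Zheng \cite{LZ}.
For $G\in\C$, let $N^G$ and $\hat N^G$ be the martingale parts of $G(\mu_t)$ and
$G(\mu_{T-t})$. Their brackets have density $2\Gamma(G,G)$. For $F\in\C$ and a
partition of $[0,T]$, the forward and backward Riemann sums for
$\int F\d G$ add up to minus the sum of the products of the increments of $F$
and $G$. Passing to the limit and using \eqref{DIV}, we obtain
$$-2\int_0^T\dv(F\De G)(\mu_t)\d t=\int_0^TF(\mu_t)\d N_t^G
+\int_0^TF(\mu_{T-t})\d\hat N_t^G.$$
By linearity and It\^o's isometry, every cylindrical field $Y$ satisfies
\begin{equation}\label{ITO}
\E\Big|\int_0^T\dv Y(\mu_t)\d t\Big|^2\le2T\LL^*(Y^2)/\LL(1).
\end{equation}

Let $\Xi$ be a bounded function of the path up to time $t_0$, let
$\varrho(\mu_{t_0}):=\E[\Xi|\mu_{t_0}]$, and let $\alpha>0$. There is a bounded
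$w$ such that
$$\bar\LL(wG)=\E\Big[\Xi\int_0^\infty\e^{-\alpha t}G(\mu_{t_0+t})\d t\Big],
\qquad G\in L^1(\LL).$$
By \eqref{ITO} and an integration by parts in $t$, $w\in\W=\D(\EE)$. The
martingale problem gives $\bar\LL(w(\alpha G-LG))=\bar\LL(\varrho G)$ for
$G\in\C$. Hence $w=(\alpha-L)^{-1}\varrho$. Inverting the Laplace transform, we
find $\E[\Xi G(\mu_{t_0+t})]=\E[\Xi P_tG(\mu_{t_0})]$, which is the assertion.
\end{proof}

\subsection{Smoothing and ergodicity}

\begin{cor}\label{CE} Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] For $t>0$ and Borel $0\le F\le1$, the function $P_tF$ is a.e.\
$\ell_t$-Lipschitz.
\item[$(2)$] If $s\ge1$ and $\lambda>0$, then for such $F$,
\begin{equation}\label{MIX}
|P_tF(\mu)-\bar\LL(F)|\le\frac{\lambda\mu(1)+s}{\e^{\lambda t}-1}
\qquad\text{for }\LL\text{-a.e. }\mu.
\end{equation}
Moreover, the spectral gap of $L$ equals $\lambda$. That is,
$$\lambda\Var_{\bar\LL}(u)\le\int\mu(|\De u|^2)\,\bar\LL(\mathrm d\mu),
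\qquad u\in\D(\EE),$$
with equality for $u(\mu)=\mu(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $F\in\C$, \eqref{SG} shows that $P_t^nF(\mu_n)\to P_tF(\mu)$ locally in
measure. So Theorems \ref{TD}(2) and \ref{TL}(2) apply. A general $F$ is the
a.e.\ limit of $F_k\in\C$ with $0\le F_k\le1$. Along a subsequence
$P_tF_k\to P_tF$ a.e., and such limits preserve the a.e.\ Lipschitz bound.

(2) The functions $1$ and $\mu(1)$ belong to $\W=\D(\EE)$, with extrinsic
derivatives $0$ and $1$. In particular $\bar\LL$ is invariant. By \eqref{POL},
$\mu(1)$ has a Gamma law with mean $s/\lambda$ and variance $s/\lambda^2$.
Integrating $|P_tF(\mu)-P_tF(\nu)|\le\ell_t(\mu(1)+\nu(1))$ in $\nu$ gives
\eqref{MIX}.

So $\|P_tF-\bar\LL(F)\|_{L^2}=O(\e^{-\lambda t})$ for bounded $F$, and the
spectral measure of $F-\bar\LL(F)$ for $-L$ is carried by $[\lambda,\infty)$. By
density, the gap is at least $\lambda$. For $u=\mu(1)$ both sides of the
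inequality equal $s/\lambda$.
\end{proof}

\begin{exa}[{\bf Flat torus}]\label{E1}
Let $\Sigma=\R^2/\mathbb Z^2$, $m=v$ and $s=0$. This is the main setting of
\cite{DS}, with noise strength $\sigma=\sqrt\pi\gamma$, so that $\gamma<2$ is
their full range $\sigma<2\sqrt\pi$. Let $\mathcal T_0$ be a square grid with
parallel diagonals. Then $m_i$ does not depend on $i$, and \eqref{SDE} becomes
$$\mathrm dx_i=\Big\{\frac1{2\pi\gamma^2}\sum_{j\sim i}\log\frac{x_j}{x_i}
-\lambda x_i\Big\}\d t+\sqrt{2x_i}\d B_i,$$
where the sum runs over the four nearest neighbors. By Theorems \ref{TC} and
\ref{TU}, the measures $\sum_ix_i\delta_i$ converge to the process of \cite{DS},
and this process is the only $\LL$-symmetric Markov solution of \eqref{SRF}.
\end{exa}

\begin{exa}[{\bf Higher genus and insertions}]\label{E2}
Let $\Sigma$ have genus $\mathbf g$ and constant curvature, and put
$Q:=\frac2\gamma+\frac\gamma2$. The Liouville measure \cite{DKRV,GRV} has the
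form $\LL$ with $s=(2\mathbf g-2)Q/\gamma$, where $m$ has a smooth positive
density. If $\mathbf g\ge2$, then $s>2$. So for $\lambda>0$ all assertions of
this section hold, and the spectral gap depends neither on $\gamma$ nor on the
surface.

By the Cameron--Martin formula, insertions of weights $\alpha_j$ at distinct
points $z_j$ add $\sum_j\alpha_j/\gamma$ to $s$ and multiply $m$ by
$\exp(\gamma\sum_j\alpha_j\G(z_j,\cdot))$. So the results apply in every genus,
including the sphere, when all $\alpha_j<2/\gamma$ and the resulting $s$ lies in
$\{0\}\cup[1,\infty)$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{BSS} Berestycki, N., Sheffield, S., Sun, X. Equivalence of Liouville measure and Gaussian free field. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{59} (2023)
\bibitem{BZ} Burago, Yu., Zalgaller, V. Polyhedral embedding of a net. {\em Vestnik Leningrad. Univ.} \textbf{15} (1960)
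\bibitem{CT} Crandall, M., Tartar, L. Some relations between nonexpansive and order preserving mappings. {\em Proc. Amer. Math. Soc.} \textbf{78} (1980)
\bibitem{DKRV} David, F., Kupiainen, A., Rhodes, R., Vargas, V. Liouville quantum gravity on the Riemann sphere. {\em Comm. Math. Phys.} \textbf{342} (2016)
\bibitem{DSS} Dello Schiavo, L., Sodini, G. E. The Hellinger--Kantorovich metric measure geometry on spaces of measures. Preprint (2025)
\bibitem{DS} Dub\'edat, J., Shen, H. Stochastic Ricci flow on compact surfaces. {\em Int. Math. Res. Not.} (2022), arXiv:1904.10909
\bibitem{Eb} Eberle, A. Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators. Lecture Notes in Math. 1718, Springer, 1999
\bibitem{Eh} Ehrhard, A. Sym\'etrisation dans l'espace de Gauss. {\em Math. Scand.} \textbf{53} (1983)
\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M. Dirichlet Forms and Symmetric Markov Processes. De Gruyter, 2011
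\bibitem{Ga} Garban, C. Dynamical Liouville. {\em J. Funct. Anal.} \textbf{278} (2020)
\bibitem{GP} Gubinelli, M., Perkowski, N. Energy solutions of KPZ are unique. {\em J. Amer. Math. Soc.} \textbf{31} (2018)
\bibitem{GRV} Guillarmou, C., Rhodes, R., Vargas, V. Polyakov's formulation of $2d$ bosonic string theory. {\em Publ. Math. IH\'ES} \textbf{130} (2019)
\bibitem{HKK} Hoshino, M., Kawabi, H., Kusuoka, S. Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus in the full $L^1$-regime. {\em Probab. Theory Related Fields} \textbf{185} (2023)
\bibitem{Ko} Koml\'os, J. A generalization of a problem of Steinhaus. {\em Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967)
\bibitem{LXY} Li, P.-S., Xiong, J., Yang, X. Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise. arXiv:2612.06210
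\bibitem{LZ} Lyons, T., Zheng, W. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\em Ast\'erisque} \textbf{157--158} (1988)
\bibitem{ORTW} Oh, T., Robert, T., Tzvetkov, N., Wang, Y. Stochastic quantization of Liouville conformal field theory. arXiv:2004.04194
\bibitem{PV} Paouris, G., Valettas, P. A Gaussian small deviation inequality for convex functions. {\em Ann. Probab.} \textbf{46} (2018)
\bibitem{RWW} Ren, P., Wang, F.-Y., Wittmann, S. Markov processes and stochastic extrinsic derivative flows on the space of absolutely continuous measures. arXiv preprint (August 2024)
\bibitem{RV} Rhodes, R., Vargas, V. Gaussian multiplicative chaos and applications: a review. {\em Probab. Surv.} \textbf{11} (2014)
\bibitem{Sa} Saraf, S. Acute and nonobtuse triangulations of polyhedral surfaces. {\em European J. Combin.} \textbf{30} (2009)
\bibitem{Sav} Savar\'e, G. Sobolev spaces in extended metric-measure spaces. In: New Trends on Analysis and Geometry in Metric Spaces, Lecture Notes in Math. 2296, Springer, 2022
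\bibitem{Sh} Shamov, A. On Gaussian multiplicative chaos. {\em J. Funct. Anal.} \textbf{270} (2016)
\bibitem{She} Sheffield, S. Gaussian free fields for mathematicians. {\em Probab. Theory Related Fields} \textbf{139} (2007)
\bibitem{SW} Shiga, T., Watanabe, S. Bessel diffusions as a one-parameter family of diffusion processes. {\em Z. Wahrsch. Verw. Gebiete} \textbf{27} (1973)
\bibitem{Tr} Troyanov, M. Les surfaces euclidiennes \`a singularit\'es coniques. {\em Enseign. Math.} \textbf{32} (1986)
\end{thebibliography}
\end{document}
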